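# A short proof of the Pan–Rong conjecture in dimension four

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang and Huang proved that an open 4-manifold with nonnegative Ricci curvature has finitely generated fundamental group if its universal cover has Euclidean volume growth. We give a short proof. A Brouwer degree count shows that an infinite fundamental group has no torsion. A doubling inequality for displacements then gives finite generation by descent, as in the Mordell–Weil theorem. We also recover their structure theorem.

## 1. Introduction

**Theorem.** *Let $M$ be a complete noncompact 4-manifold with $\mathrm{Ric}\ge0$ whose universal cover has Euclidean volume growth.*

**(A)** *The group $\pi_1(M)$ is finitely generated.*

**(B1)** *If $\pi_1(M)$ is infinite, it is a torsion-free crystallographic group of rank $k\le3$, and so contains a normal subgroup $\mathbb Z^k$ of universally bounded index. If moreover $M$ is not flat, it is $\mathbb Z$, $\mathbb Z^2$ or the Klein bottle group.*

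**(B2)** *If $\pi_1(M)$ is finite, it is a quotient of the fundamental group of a spherical 3-manifold, and so contains a normal cyclic subgroup of universally bounded index.*

### Previous work

Milnor conjectured that $\mathrm{Ric}\ge0$ alone implies finite generation. This fails in dimensions at least six by Bruè–Naber–Semola [BNS], and in dimensions four and five by Wu–Yan [WY]. Pan and Rong [PR] conjectured that it holds when the universal cover has Euclidean volume growth.

The theorem above is due to H. Huang and X.-T. Huang [HH, Theorems A and B]; our (B1) is slightly more precise than their statement. H. Huang [H] has since proved the five-dimensional case, building on the key lemmas of [HH].

The proof in [HH] has two main parts. Torsion is excluded using the slicing theorem and the topology of good level sets from Bruè–Pigati–Semola [BPS]. Limit orbits are then shown to be connected, using a classification of equivariant asymptotic cones, a stability theorem for their isotropy groups, and two critical rescaling arguments.

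The preprint [Ch] announces the conjecture in all dimensions. Its step from (2.4) to (2.5) assumes that pointed Gromov–Hausdorff closeness to a Euclidean space survives blowing down, which fails for $\mathbb R\times a\mathbb Z$ with $a$ large. The later paper [H] lists the general conjecture as open.

### What is new

Our contribution is the proof, which has three steps.

1. Continuous Gromov–Hausdorff approximations to a cone that splits a line have degree $\pm1$. A free action of $\mathbb Z/m$, with $m$ prime, would make the degree divisible by $m$. This replaces the slicing theory.
2. We prove one inequality, $|\beta^4|\ge\frac32|\beta^2|$, for large displacements in a subgroup of finite index. This replaces the analysis of limit groups and their isotropy.
3. Descent turns this inequality into finite generation.

For (A) and (B1) we use no result of [HH], [H] or [BPS]. Nor do we use the Lie structure of limit isometry groups, stability of compact group actions, Wilking's reduction, or escape rates. The geometric inputs are the general facts in Section 2. Only (B2) uses the theorem of [BPS] on three-dimensional cross-sections, as it does in [HH].

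## 2. Notation and standard facts

Let $N$ be the universal cover of $M$, with a fixed orientation and base point $p$. Put $\Gamma=\pi_1(M)$ and $|\gamma|=d(p,\gamma p)$. Then $|\gamma\delta|\le|\gamma|+|\delta|$, and each set $\{\gamma:|\gamma|\le r\}$ is finite.

If $M$ is flat, it retracts onto its soul, a closed flat manifold of dimension at most 3, and the theorem follows from Bieberbach's theorems. **From now on $M$ is not flat.**

We pass to subsequences freely. By Bishop–Gromov, every pointed Gromov–Hausdorff limit $(X,o)$ of rescalings $(t_i^{-1}N,q_i)$ is noncollapsed. We call it a *limit cone* if it is a metric cone with vertex $o$.

Limits with $q_i=p$ and $t_i\to\infty$ are *asymptotic cones*. They form a compact family. If $|\gamma_i|=O(t_i)$, then by Arzelà–Ascoli the $\gamma_i$ subconverge to an isometry of the asymptotic cone, their *limit at scale $t_i$*.

**(F1) Cones** [CC96, CC97, Co]. Asymptotic cones and their tangent cones are limit cones. Every limit cone splits as
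$$X=E\times C(\Sigma),$$
where $E$ is Euclidean and $\Sigma$ is empty or has diameter less than $\pi$. Every isometry of $X$ has the form $g=(g_E,g_\Sigma)$, with $g_E\in\mathrm{Isom}(E)$ and $g_\Sigma\in\mathrm{Isom}(\Sigma)$. In particular $go\in E$. One never has $\dim E=3$. Since $N$ is not flat, asymptotic cones have $\dim E\le2$.

**(F2) Cones containing a line.** If $\dim E\ge1$, then $X=\mathbb R\times C(Z)$, where $Z$ is a closed surface of Alexandrov curvature at least 1. Indeed, $Z$ is a noncollapsed $\mathrm{RCD}(1,2)$ space [K, DG], hence an Alexandrov surface [LS]. It has no boundary because no tangent cone of $X$ is a half-space [CC97].

Thus $Z$ is homeomorphic to $S^2$ or $\mathbb{RP}^2$, and geodesics in $X$ do not branch. If $\dim E=2$, then $\Sigma$ is a circle.

**(F3) Regular points** [Co, CC97]. Regular points, those with tangent cone $\mathbb R^4$, are dense in $X$. Suppose $X_i\to X$, where the $X_i$ are rescalings of $N$ or asymptotic cones, and suppose $x_i\to x$ with $x$ regular.

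- For every sequence $\rho_i\to0$ we have $(\rho_i^{-1}X_i,x_i)\to(\mathbb R^4,0)$. This follows from volume convergence and Bishop–Gromov.
- If the $X_i$ are rescalings of $N$, there are $\rho,c>0$ and, for large $i$, Reifenberg charts $u_i:B_\rho(x_i)\to\mathbb R^4$ with $u_i(x_i)=0$ and
$$c\,d(y,z)^2\le|u_i(y)-u_i(z)|\le2\,d(y,z).$$
For this form see [CJN, Theorem 7.10].

## 3. A degree count

In this section $N_i=t_i^{-1}N$, and $(N_i,q_i)$ converges to a limit cone $(X,o)$ with $\dim E\ge1$.

An *approximation* is a sequence of continuous maps $f_i:N_i\to X$ such that $f_i(x_i)\to x$ whenever $x_i\to x$. Equivalently, on each ball $B_R(q_i)$ the uniform distance from $f_i$ to the Gromov–Hausdorff map $\varphi_i$ tends to zero.

Approximations exist. By (F2), $X$ is homeomorphic to a contractible polyhedron, so it embeds in some $\mathbb R^l$ as a closed subset with a retraction $P:\mathbb R^l\to X$. Take a partition of unity $\{\psi_\alpha\}$ on $N_i$ subordinate to balls $B_{1/i}(z_\alpha)$, and put $f_i=P\big(\sum_\alpha\psi_\alpha\,\varphi_i(z_\alpha)\big)$.

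**Lemma 1.** *The cone $X$ is homeomorphic to $\mathbb R^4$. After orienting $X$ and passing to a subsequence, there is $\sigma=\pm1$ with the following property. For every approximation $(f_i)$, every sequence $y_i\to y$, and all open sets $U_i$ with $B_1(y_i)\subset U_i\subset B_2(y_i)$,*
$$\deg(f_i,U_i,y)=\sigma\quad\text{for large }i.$$

*Proof.* Fix an approximation $(f_i)$ and $R\ge1$. Let
$$W=B_R(o)\cap\big(\mathbb R\times(0,\infty)\times Z\big).$$
This is an open subset of $X$ homeomorphic to $\mathbb R^2\times Z$.

For large $i$ and all $y\in B_R(o)$, the set $K_y=f_i^{-1}(y)\cap B_{R+3}(q_i)$ is compact. Pushing forward the fundamental class of the oriented manifold $B_{R+3}(q_i)$ along $K_y$ gives a class
$$\mu_i(y)\in H_4(X,X\setminus\{y\};\mathbb Z).$$
For $y$ in a small closed coordinate ball $D\subset W$, all these classes come from one class in $H_4(X,X\setminus D;\mathbb Z)$. So $\mu_i$ is a locally constant section of the orientation sheaf of $W$.

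Choose a regular point $x\in W\cap B_1(o)$. Take $x_i$ and $u_i$ as in (F3), with $\rho$ so small that $B_\rho(x)\subset W\cap B_1(o)$. The $u_i$ subconverge to a continuous injection $u:B_\rho(x)\to\mathbb R^4$, which is a chart by invariance of domain.

On $\bar B_{\rho/2}(x_i)$ we have $u\circ f_i-u_i\to0$ uniformly, while $|u_i|\ge c\rho^2/4$ on the boundary. Hence $u\circ f_i$ and $u_i$ have the same degree over $0$ on this ball. That degree is $\pm1$ because $u_i$ is injective. Since $K_x\subset B_{\rho/2}(x_i)$ for large $i$, the class $\mu_i(x)$ is a generator.

As $W$ is connected, $\mu_i$ is an orientation of $W$. Therefore $Z\cong S^2$ and $X\cong\mathbb R^4$.

Now $\mu_i(y)$ is an ordinary Brouwer degree, so it equals $\mu_i(x)=\pm1$ for all $y\in B_R(o)$. This value was computed on $B_{\rho/2}(x_i)$, so it does not depend on $R$. Pass to a subsequence on which it is a constant $\sigma$. Excision gives the assertion for $(f_i)$. The straight-line homotopy in $\mathbb R^4$ gives it for every other approximation. ∎

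**Lemma 2.** *In the same setting:*

(a) *A limit $g$ of orientation-preserving isometries $\gamma_i$ of $N_i$ preserves the orientation of $X$.*

(b) *If $\gamma\in\Gamma$ has finite order and $d_N(q_i,\gamma q_i)/t_i\to0$, then $\gamma=1$.*

*Proof.* Let $(f_i)$ be an approximation.

(a) The maps $g^{-1}f_i\gamma_i$ also form an approximation. So for large $i$,
$$\sigma=\deg\big(g^{-1}f_i\gamma_i,B_1(q_i),o\big)=\deg(g)\,\deg\big(f_i,B_1(\gamma_iq_i),go\big)=\deg(g)\,\sigma .$$

(b) Suppose $\gamma\ne1$. Passing to a power, assume that $\gamma$ has prime order $m$. Its limit $g$ fixes $o$ and satisfies $g^m=\mathrm{id}$.

The space $\Sigma$ is empty, a circle, or a topological 2-sphere. A periodic homeomorphism of $S^2$ is conjugate to an orthogonal map, by Kerékjártó's theorem [CK]. So we can identify $(X,o)$ topologically with $(\mathbb R^4,0)$ in such a way that $g$ is linear. Put
$$F_i=\frac1m\sum_{j=0}^{m-1}g^{-j}f_i\gamma^j,\qquad U_i=\bigcup_{j=0}^{m-1}\gamma^jB_1(q_i).$$
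Then $(F_i)$ is an approximation, $F_i\gamma=gF_i$, and $U_i$ is $\gamma$-invariant. By Lemma 1, $\deg(F_i,U_i,0)=\pm1$ for large $i$.

Since $\langle\gamma\rangle$ acts freely, $F_i$ is a section of the vector bundle
$$(N\times\mathbb R^4)/\langle(\gamma,g)\rangle\longrightarrow N/\langle\gamma\rangle .$$
Perturb this section slightly so that it is smooth and transverse to zero. The degree is then the signed number of zeros in $U_i$, and these zeros fall into orbits of size $m$.

If $m$ is odd, both $\gamma$ and $g$ preserve orientation, so each orbit contributes $\pm m$. If $m=2$, each orbit contributes an even number. In both cases $m$ divides $\pm1$, a contradiction. ∎

The conclusions $Z\cong S^2$ and (b) were first obtained by slicing, in [BPS, Theorem 1.6] and [HH, Lemma 3.2]. The use of degree for Gromov–Hausdorff approximations goes back at least to Colding [Co]. For general results on the stability of orientability see [Ho, BBP].

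## 4. Finitely generated subgroups

**In Sections 4–6 we assume that $\Gamma$ is infinite.**

**Lemma 3.** *Every nontrivial finitely generated subgroup of $\Gamma$ is $\mathbb Z$, $\mathbb Z^2$ or the Klein bottle group.*

*Proof.* Choose $\gamma_i\in\Gamma$ with $t_i=|\gamma_i|\to\infty$. Their limit at scale $t_i$ moves $o$, so this asymptotic cone has $\dim E\ge1$. By Lemma 2(b) with $q_i=p$, the group $\Gamma$ is torsion-free.

Let $n(r)=\#\{\gamma:|\gamma|\le r\}$. By comparing areas, a planar disc of radius 10 contains at most $21^2=441$ points at mutual distances at least 1. In every asymptotic cone, limits of points of $\Gamma p$ lie in $E$, and $\dim E\le2$. Hence, for large $r$, a subset of $\Gamma p\cap\bar B_{10r}(p)$ with mutual distances greater than $r$ has at most 441 points.

A maximal such subset gives $n(10r)\le441\,n(r)$. Thus $n(r)=O(r^\alpha)$ with $\alpha=\log_{10}441<3$.

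Every finitely generated subgroup therefore has polynomial growth of degree less than 3. By Gromov's theorem [G] and the Bass–Guivarc'h formula [B], it is virtually $\mathbb Z^k$ with $k\le2$. A torsion-free group that is virtually $\mathbb Z^k$ is the fundamental group of a closed flat $k$-manifold [Cha]. ∎

Each group in Lemma 3 is generated by at most two elements, and any two squares in it commute. Hence
$$A=\langle\gamma^2:\gamma\in\Gamma\rangle$$
is a nontrivial, torsion-free, **abelian** normal subgroup of $\Gamma$, and it **preserves orientation**.

Fix $a\in A\setminus\{1\}$. The sequence $|a^j|$ tends to infinity in steps of size at most $|a|$. Therefore:

$(*)$ *For all $t_i\to\infty$ and $L>0$ there are integers $j_i$ with $|a^{j_i}|/t_i\to L$.*

In particular, every asymptotic cone has $\dim E\in\{1,2\}$, and (F2) applies to it.

## 5. Rotation persists at larger scales

We first need a version of the "no small subgroups" theorem of Pan and Rong [PR]. We include the short blow-up proof.

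**Lemma 4.** *There is $\eta>0$ such that, for every asymptotic cone $(X,o)$ and every isometry $g\ne\mathrm{id}$ of $X$, some power $g^m$ with $m\ge2$ moves a point of $B_1(o)$ by more than $\eta$.*

*Proof.* Suppose that $(X_j,o_j,g_j)$ violates the statement for $\eta=1/j$. Since
$$d(x,g_jx)=d(g_j^2x,g_j^3x)\le d(x,g_j^2x)+d(x,g_j^3x),$$
all positive powers of $g_j$ move points of $B_1(o_j)$ by at most $2/j$.

Let $X_j\to X$, and choose $x_j$ converging to a regular point of $B_{1/2}(o)$. Because geodesics do not branch, an isometry that fixes an open set is the identity. So we may choose $x_j$ with $g_jx_j\ne x_j$. For $0\le\rho\le1/4$ put
$$D_j(\rho)=\sup\{d(y,g_j^my):m\ge1,\ d(y,x_j)\le\rho\}.$$
This function is 2-Lipschitz, positive at $0$, and at most $2/j$. Hence $D_j(\rho_j)=\rho_j/10$ for some positive $\rho_j\to0$.

Choose a power $h_j$ of $g_j$ that moves a point of $\bar B_{\rho_j}(x_j)$ by at least $\rho_j/20$. After rescaling by $\rho_j^{-1}$, (F3) shows that the $h_j$ subconverge to an isometry $h\ne\mathrm{id}$ of $\mathbb R^4$. All positive powers of $h$ move points of the unit ball by at most $1/10$.

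The linear part $Q$ of $h$ therefore satisfies $\|Q^m-I\|\le1/5$ for all $m\ge1$, which forces $Q=I$. So $h$ is a translation with bounded powers, and $h=\mathrm{id}$. This is a contradiction. ∎

For an isometry $g$ of $X=E\times C(\Sigma)$, define its *rotational part* by
$$\bar g=(\text{linear part of }g_E,\ g_\Sigma).$$
The map $g\mapsto\bar g$ is a homomorphism, $\bar g$ commutes with the dilations of $X$, and
$$d(gx,\bar gx)=d(o,go)\quad\text{for all }x\in X.\tag{1}$$
We call $g$ a *translation* if $\bar g=\mathrm{id}$.

The next proof is a simple instance of Pan's critical rescaling idea [P19], applied to the powers of a single element.

**Lemma 5.** *Let $\gamma_i\in\Gamma$ with $r_i=|\gamma_i|\to\infty$, and let $s_i\ge r_i$. Suppose that the limit of $\gamma_i$ at scale $r_i$ is not a translation. Then, along a subsequence, there are integers $1\le k_i\le s_i/r_i$ such that the limit of $\gamma_i^{k_i}$ at scale $s_i$ is not a translation.*

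*Proof.* Put $\Lambda=3/\eta$. Call a positive integer $k$ *twisted for $\gamma_i$* if $k=1$, or if $\gamma_i^k$ moves some point of $B_{\Lambda kr_i}(p)$ by more than $2kr_i$.

Let $k_i$ be the largest twisted integer not exceeding $s_i/r_i$. Put $t_i=k_ir_i$, and let $h$ be the limit of $\gamma_i^{k_i}$ at scale $t_i$. Then $d(o,ho)\le1$.

The isometry $h$ is not a translation. If $k_i=1$ along a subsequence, this is the hypothesis. Otherwise $h$ moves some point by at least 2, whereas a translation moves every point by $d(o,ho)$.

Apply Lemma 4 to $\bar h$ and dilate by $\Lambda m$. We obtain $m\ge2$ and $x\in B_{\Lambda m}(o)$ with $d(x,\bar h^mx)>3m$. By (1),
$$d(x,h^mx)>3m-d(o,h^mo)\ge2m .$$
So $mk_i$ is twisted for $\gamma_i$ when $i$ is large. The maximality of $k_i$ now gives
$$t_i\le s_i<mt_i .$$
Along a subsequence $s_i/t_i$ converges. The limit of $\gamma_i^{k_i}$ at scale $s_i$ is then the same map $h$ on a rescaled copy of the cone, so it is not a translation. ∎

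## 6. Doubling and descent

**Proposition 6.** *There is $R>0$ such that every $\beta\in A$ with $|\beta^2|\ge R$ satisfies*
$$|\beta^4|\ge\tfrac32|\beta^2| .$$

*Proof.* Otherwise there are $\beta_i\in A$ with $r_i=|\beta_i^2|\to\infty$ and
$$|\beta_i^4|<\tfrac32|\beta_i^2|.\tag{2}$$
By (2), the limit of $\beta_i^2$ at scale $r_i$ is not a translation. Apply Lemma 5 with $\gamma_i=\beta_i^2$ and $s_i=2|\beta_i|\ge r_i$. The resulting integers $k_i$ satisfy
$$|\beta_i^{k_i}|\le|\beta_i|+\tfrac12k_ir_i\le s_i .$$
So at scale $s_i$ we may take limits $\beta_i\to b$ and $\beta_i^{k_i}\to h$. These are commuting isometries of an asymptotic cone $E\times C(\Sigma)$, and **$h^2$ is not a translation**.

We now determine $b$. First, $b_E$ is not a translation of $E$. If it were, then $d(o,bo)=1/2$ would give $d(o,b^2o)=1$ and $d(o,b^4o)=2$, contrary to (2).

Second, $b_E$ does not have a unique fixed point. If $z$ were such a point, every isometry $g$ commuting with $b$ would satisfy $g_Ez=z$, and hence $d(o,go)\le2d(o,z)$. But $A$ is abelian, so $(*)$ provides isometries commuting with $b$ that move $o$ arbitrarily far.

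Thus the linear part of $b_E$ is not the identity, but has 1 as an eigenvalue. Since $\dim E\le2$, it follows that $E=\mathbb R^2$ and that this linear part is a reflection. Then $\Sigma$ is a circle. By Lemma 2(a), $b$ preserves orientation, so $b_\Sigma$ is also a reflection.

So $\bar b\in O(2)\times O(2)$ is a pair of reflections, and $\bar h$ commutes with it. An element of $O(2)$ that commutes with a reflection has order at most 2. Hence $\bar h^2=\mathrm{id}$, and $h^2$ is a translation. This is a contradiction. ∎

**Proof of (A) and (B1).** Finite groups are finitely generated, so we may keep the assumption that $\Gamma$ is infinite. Consider the subgroups
$$B=\{\beta^2:\beta\in A\},\qquad B^2=\{\delta^2:\delta\in B\}.$$
The groups $\Gamma/A$, $A/B$ and $B/B^2$ have exponent at most 2, so they are vector spaces over $\mathbb F_2$. By Lemma 3, each of their finitely generated subgroups has at most two generators. Hence each of the three groups has order at most 4. In particular, it suffices to show that $B$ is finitely generated.

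Choose coset representatives for $B/B^2$, and let $D$ be their largest displacement. We claim that $B$ is generated by the finite set
$$S=\{\gamma\in B:|\gamma|\le\max(R,2D)\}.$$
Given $\gamma\in B\setminus S$, write $\gamma=c\delta^2$, where $c\in S$ is a coset representative and $\delta\in B$. Either $|\delta|<R<|\gamma|$, or Proposition 6 gives
$$|\delta|\le\tfrac23|\delta^2|\le\tfrac23\big(|\gamma|+D\big)<|\gamma| .$$
In both cases $|\delta|<|\gamma|$. Only finitely many elements have displacement less than $|\gamma|$, so induction proves the claim.

This proves (A). Applying Lemma 3 to $\Gamma$ itself proves (B1). ∎

All three groups in (B1) occur. Take the product of a flat cylinder, torus or Klein bottle with a nonflat plane of nonnegative curvature and quadratic area growth.

## 7. Finite fundamental groups

Here we use one more result [BPS, Theorem 1.1]: *the cross-section of a tangent cone of a noncollapsed four-dimensional Ricci limit space is a topological 3-manifold with universal cover $S^3$.* By Perelman's elliptization theorem, such a manifold is homeomorphic to a spherical space form.

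**Proof of (B2).** We follow the outline in [HH], with Lemma 2(b) in place of their slicing lemma. Let $\Gamma$ be finite, and let $C(Y)$ be an asymptotic cone of $N$. Taking the limit of each element gives an action of $\Gamma$ that fixes the vertex, and hence an action on the connected space $Y$.

This action is free. Suppose that $\gamma$ fixes $y\in Y\subset C(Y)$. The point $y$ is interior to a ray, so a tangent cone at $y$ splits a line. A diagonal argument realizes this tangent cone as a limit of $(t_i^{-1}N,q_i)$ with $d_N(q_i,\gamma q_i)/t_i\to0$. Lemma 2(b) gives $\gamma=1$.

So $Y\to Y/\Gamma$ is a connected normal covering, and $\Gamma$ is a quotient of $\pi_1(Y/\Gamma)$. The space $C(Y/\Gamma)$ is an asymptotic cone of $M$, which has Euclidean volume growth, and it is its own tangent cone at the vertex. Hence $Y/\Gamma$ is homeomorphic to a spherical space form.

Finally, by Jordan's theorem a finite subgroup of $O(4)$ has a normal abelian subgroup of universally bounded index. If the group acts freely on $S^3$, this abelian subgroup is cyclic. Its image in $\Gamma$ is the required normal cyclic subgroup. ∎

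## 8. The higher-dimensional version

In [HH, Theorem 1.1], finite generation is also stated for $n$-manifolds under the additional hypothesis that every asymptotic cone of $M$ splits off $\mathbb R^{n-4}$. The flat case is again classical. In the nonflat case our proof applies with two changes of notation.

- Fact (F2) and Section 3 apply to limit cones $\mathbb R^{n-3}\times C(Z)$, with $\mathbb R^n$ in place of $\mathbb R^4$ throughout.
- The factor $\mathbb R^{n-4}$ lifts to the corresponding asymptotic cone of $N$, and limits of deck transformations act trivially on it. Thus $E=\mathbb R^{n-4}\times E'$ with $\dim E'\le2$. In Sections 4 and 6, read $E'$ for $E$.

So in this setting too, the fundamental group of a nonflat $M$ is finite, $\mathbb Z$, $\mathbb Z^2$ or the Klein bottle group.
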